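\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}

\title[A local ring without Grothendieck vanishing]{A Noetherian local ring without Grothendieck vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

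\begin{document}

\begin{abstract}
Over a commutative Noetherian ring, local cohomology vanishes above the Krull dimension. In finite dimension, this theorem of Grothendieck is what allows one to resolve unbounded complexes by truncation, relative to any class of injective modules. We show that noncommutative local rings admit no vanishing theorem, whatever the bound. We construct a left and right Noetherian local domain of Krull dimension two, with residue field $\mathbb Q$ and with the Artin--Rees property, whose local cohomology as a right module is non-zero in every degree $\geq 3$. Dimension two is the least possible. The ring of power series over it is a Noetherian local domain of dimension three whose punctured spectrum satisfies Roos' axiom AB4*-$n$ for no $n$, and over which towers of truncations do not approximate unbounded complexes.
\end{abstract}

\maketitle

\section*{Introduction}
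The purpose of this article is to decide whether the chain conditions on a local ring force its local cohomology to vanish in high degrees. For a commutative Noetherian local ring $(A,\m)$ this is Grothendieck's vanishing theorem \cite{Ha}: the functors $H^i_\m$ are zero when $i$ exceeds the Krull dimension.

The theorem has a direct bearing on unbounded complexes. Chach\'olski, Neeman, Pitsch and Scherer \cite{CNPS} ask when such a complex can be resolved, relative to a chosen class of injectives, by resolving its truncations and passing to the limit. In their language, they ask when towers form a model approximation. They prove that this is so over commutative Noetherian rings of finite Krull dimension \cite[Theorem~7.4]{CNPS}, and that it can fail over Nagata's ring of infinite dimension \cite[Theorem~8.4]{CNPS}. Grothendieck's theorem is the algebraic input of the positive result. It also lies behind Roos' theorem that the punctured spectrum of a commutative Noetherian local ring satisfies axiom AB4*-$n$ for some $n$ \cite[Theorem~1.15]{Roos}. Virili \cite{Vi} extended the positive result to Grothendieck categories satisfying hypotheses modelled on the commutative case. Later work includes a thorough study of Nagata's example \cite{HPSV} and Roos' axiom for schemes \cite{Po}.

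For noncommutative rings, the vanishing of local cohomology in high degrees is usually imposed as a hypothesis. It appears in the existence theorems for dualizing complexes of Van den Bergh \cite{VdB} for graded rings and of Wu and Zhang \cite{WZ} for local rings, and in the equivalence between torsion and complete complexes of Vyas and Yekutieli \cite{VY}. Stafford and Van den Bergh \cite[p.~194]{SV} asked whether it is automatic for the Noetherian graded rings of noncommutative projective geometry \cite{AZ}. The closest result we know is due to Sierra \cite{Si}, who found a \emph{right} Noetherian graded ring for which it fails. She also proved that the rings in her family do satisfy a vanishing theorem as soon as they are Noetherian on both sides.

We settle the two-sided problem for local rings.

\medskip

\noindent
{\bf Theorem~\ref{thm main}.}
\emph{Let $k$ be a countable field of characteristic zero. There is a local $k$-algebra $(A,\m)$ with $A/\m=k$ such that:
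\begin{enumerate}
\item $A$ is a left and right Noetherian domain of left and right Krull dimension~$2$;
\item $\m$ has the Artin--Rees property on both sides;
\item the right module $A$ has $H^i_\m(A)\neq 0$ for every $i\geq 3$;
\item every left module $N$ has $H^i_\m(N)=0$ for every $i\geq 3$.
\end{enumerate}}

\medskip

The vanishing theorem does hold in Krull dimension one, see Proposition~\ref{prop dimone}, so the dimension cannot be lowered. After adjoining one variable, the failure which in commutative algebra requires infinite Krull dimension occurs in dimension three.

\medskip

\noindent
{\bf Theorem~\ref{thm towers}.}
\emph{The ring $R=A[[t]]$ is a left and right Noetherian local domain of Krull dimension $3$ whose maximal ideal has the Artin--Rees property. Let $\I$ be the class of injective right $R$-modules with zero socle. Then towers do not form a model approximation relative to $\I$. The punctured spectrum of $R$ satisfies {\rm AB4*}-$n$ for no $n$, and its derived category is not left complete.}

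\medskip

For rings which are not local, examples of this kind are easy to find, because the Artin--Rees property fails for elementary reasons; we give one in Example~\ref{ex nonlocal}. The difficulty is in the local, two-sided case.

Let us describe the construction. As in the work of Stafford and Zhang \cite{SZ}, Rogalski \cite{Rog} and Sierra, our ring is an idealizer $k+I$, where $I$ is the right ideal of a ``point'' with infinite orbit. Sierra's observation is that the cohomological dimension becomes infinite when the point is singular. But then the singular locus is a closed subset containing the whole orbit, and this destroys the left Noetherian property. We discard the singular locus while keeping the singular point. We start from the dual numbers $T=k_q[[x,y]][\ep]/(\ep^2)$ over a completed quantum plane, where every point is singular, and we find a dense Noetherian subring of $T$ which contains generators for the ideal of a point, but no non-zero multiple of $\ep$.

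Commutative domains with a prescribed non-reduced completion were constructed by Lech \cite{Le} and Heitmann \cite{He}. From Heitmann we borrow the strategy of adjoining generic solutions of linear equations. His arguments rest on transcendence and prime avoidance. In their place we prove a result on skew subfields of a ring of dual numbers, Proposition~\ref{prop adjoin}, by the methods of Amitsur \cite{Am} and Cohn \cite{Co}. Its proof is in Appendix~\ref{app fields}.

The ring $A$ is neither connected graded nor complete. We do not decide the problem for these two classes of rings; in particular we leave open the connected graded question of Stafford and Van den Bergh.

\section{Local cohomology and relative resolutions}
\label{sec prelim}
In this section we fix the terminology and relate local cohomology to the resolutions of \cite{CNPS}. \emph{Noetherian} means left and right Noetherian. A ring is \emph{local} if its quotient by the Jacobson radical is a skew field. Modules are right modules unless we say otherwise, and every statement of this section has a left-hand version. Krull dimension is understood in the sense of Gabriel and Rentschler \cite[Chapter~6]{MR}.

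\subsection{Torsion and the Artin--Rees property}
Let $\fa$ be an ideal of a Noetherian ring $R$. For a module $N$, let $\Gamma_\fa N$ be the submodule of elements killed by a power of $\fa$. We call $N$ \emph{$\fa$-torsion} if $\Gamma_\fa N=N$. The derived functors of $\Gamma_\fa$ are the local cohomology functors
\[
H^i_\fa(N)=\colim_r\Ext^i_R(R/\fa^r,N).
\]
Let $\U(R,\fa)$ be the quotient of the category of modules by the $\fa$-torsion ones. It is obtained by inverting the maps with torsion kernel and cokernel. When $R$ is local with maximal ideal $\fa$, we write $\U(R)$ and call this category the \emph{punctured spectrum} of $R$.

Let $\I_\fa$ be the class of injective modules $W$ with $\Gamma_\fa W=0$. Up to isomorphism these are the injective objects of $\U(R,\fa)$, and $\Hom_{\U(R,\fa)}(N,W)=\Hom_R(N,W)$ for $W\in\I_\fa$.

The ideal $\fa$ has the right \emph{Artin--Rees property} if for every right ideal $J$ there is an $r$ with $J\cap\fa^r\subset J\fa$. By \cite[\S4.2]{MR} each of the following conditions is equivalent to it:
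\begin{itemize}
\item the $\fa$-adic topology of a finitely generated module induces the $\fa$-adic topology on each submodule;
\item every finitely generated module with an essential $\fa$-torsion submodule is $\fa$-torsion.
\end{itemize}
The property holds for ideals generated by a central element. It implies that $\Gamma_\fa W$ is injective whenever $W$ is. The next lemma is standard; compare \cite[\S7]{AZ}.

\begin{lemma}\label{lem ext}
Assume that $\fa$ has the right Artin--Rees property. If $X$ is finitely generated, then
\[
\Ext^i_{\U(R,\fa)}(X,N)\cong\colim_r\Ext^i_R(X\fa^r,N).
\]
In particular $\Ext^i_{\U(R,\fa)}(R,N)\cong H^{i+1}_\fa(N)$ for $i\geq1$.
\end{lemma}

\begin{proof}
Let $V$ be an injective resolution of $N$ and put $W=V/\Gamma_\fa V$. The sequence $0\to\Gamma_\fa V\to V\to W\to0$ splits in each degree, and $W$ is an injective resolution of $N$ in $\U(R,\fa)$. A map from $X\fa^r$ to a torsion module vanishes on $X\fa^s$ for some $s$, so $\colim_r\Hom_R(X\fa^r,\Gamma_\fa V)=0$. Moreover $\Hom_R(X\fa^r,W)=\Hom_R(X,W)$. Hence $\colim_r\Hom_R(X\fa^r,V)\cong\Hom_R(X,W)$, and we take cohomology.
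\end{proof}

\subsection{Towers}
\label{subsec towers}
We grade complexes homologically, as in \cite{CNPS}. The class $\I=\I_\fa$ is an injective class, and a module is $\fa$-torsion exactly when it has no non-zero map to a member of $\I$. Thus a chain map is an \emph{$\I$-weak equivalence} exactly when the maps it induces on homology have $\fa$-torsion kernels and cokernels. An \emph{$\I$-resolution} of a module $N$ is an $\I$-weak equivalence $N\to W$, where $W$ has terms in $\I$ and lies in degrees $\leq0$. Under the Artin--Rees property the complex $W$ in the proof of Lemma~\ref{lem ext} is such a resolution, and
\begin{equation}\label{eq homology}
H_{-j}(W)\cong H^{j+1}_\fa(N)\qquad\text{for } j\geq1.
\end{equation}

Consider a tower of complexes $\cdots\to Y_1\to Y_0$ with $Y_n$ in degrees $\leq n$. It is \emph{fibrant} if $Y_0$ has terms in $\I$ and all its maps are, in each degree, split epimorphisms with kernel in $\I$. Every complex $X$ has its tower of truncations $(\tau_nX)_{n\geq0}$. Towers \emph{form a model approximation} if, for each $X$ and each levelwise $\I$-weak equivalence from $(\tau_nX)$ to a fibrant tower $(Y_n)$, the map $X\to\lim Y_n$ is an $\I$-weak equivalence \cite[\S5]{CNPS}.

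Products of modules in $\I$ are also products in $\U(R,\fa)$. The derived functors of products in $\U(R,\fa)$ are therefore computed by products of $\I$-resolutions. Roos' axiom AB4*-$n$ asks that these derived functors vanish in degrees $>n$.

\section{Dual numbers over the quantum plane}
\label{sec plane}
In this section we introduce the complete ring in which the construction takes place, together with a module over it. From now on $k$ is a countable field of characteristic zero and $q=2$.

\subsection{The rings}
Let $S_0=k\langle x,y\rangle/(xy-qyx)$, and let $S=k_q[[x,y]]$ be its completion with respect to degree. Both are Noetherian domains. Let $E$ be the skew field of fractions of $S$ and put
\[
T=S[\ep]/(\ep^2)\ \subset\ Q=E[\ep]/(\ep^2),
\]
where $\ep$ is central. A bar denotes reduction modulo $\ep$. We call $c\in T$ \emph{regular} if $\bar c\neq0$, that is, if $c$ is a unit of $Q$. The ring $T$ is local with maximal ideal $\N=(x,y,\ep)$, and it is $\N$-adically complete.

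\begin{lemma}\label{lem T}
The ring $T$ is Noetherian, of Krull dimension at most $2$ on either side. Its one-sided ideals are closed, and $\N$ has the Artin--Rees property on both sides.
\end{lemma}

\begin{proof}
The graded ring $\gr T=S_0[\ep]/(\ep^2)$ is Noetherian of Krull dimension~$2$. Given a right ideal $J$, choose $f_1,\dots,f_n\in J$ whose leading forms, of degrees $d_1,\dots,d_n$, generate $\gr J$. By successive approximation $J=\sum f_iT$, and $J\cap\N^r=\sum f_i\N^{r-d_i}\subset J\N$ when $r>\max d_i$. It follows that $J\mapsto\gr J$ preserves strict inclusions, which bounds the Krull dimension. It also follows that $J$ equals its closure, since both have the same leading forms. Left ideals are treated in the same way.
\end{proof}

\subsection{The point module}
Let $P=\prod_{n\geq0}ke_n$ be the $T$-module defined by
\[
e_nx=e_{n+1},\qquad e_ny=q^ne_{n+1},\qquad e_n\ep=0.
\]
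Put $P_r=\prod_{n\geq r}ke_n=P\N^r$ and $u=y-x$.

\begin{lemma}\label{lem P}
\begin{enumerate}
\item The non-zero submodules of $P$ are the $P_r$, and $P_r\cong S/(y-q^rx)S$. The annihilator of $e_0$ in $T$ is $uT+\ep T$.
\item If $c\in T$ is regular, then multiplication by $c$ on $P$ has finite dimensional kernel, and its image contains some $P_r$.
\item The kernel of multiplication by $u$ on $P$ is $ke_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $P_r$ is free over $k[[x]]$ on the generator $e_r$, which is killed by $y-q^rx$. Moreover $S=k[[x]]+(y-q^rx)S$, as one checks on monomials. The assertions follow.

(2) Let $\sum_jc_jy^jx^{d-j}$ be the leading form of $\bar c$. Then
\[
e_nc\equiv\Big(\sum_jc_jq^{j(j-1)/2}(q^n)^j\Big)e_{n+d}\pmod{P_{n+d+1}}.
\]
The coefficient is the value at $q^n$ of a non-zero polynomial, so it is non-zero for all $n\geq n_0$, for some $n_0$. By completeness $c$ maps $P_{n_0}$ bijectively onto $P_{n_0+d}$.

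(3) We have $e_nu=(q^n-1)e_{n+1}$.
\end{proof}

\section{A dense subdomain}
\label{sec dense}
In this section we descend $T$ and $P$ to a Noetherian domain. Our tool is the following statement, proved as Proposition~\ref{prop adjoin}.

\medskip
\noindent
$(\ast)$ \emph{Let $F\subset Q$ be a countable skew subfield containing $S_0$, let $a\in T$, and let $s,s'\in T$ be regular. Then $F$ is contained in a countable skew subfield of $Q$ which meets $a+sSs'$.}

\subsection{The construction}

\begin{proposition}\label{prop F}
There is a skew subfield $F\subset Q$ containing $S_0$ such that the ring $B=F\cap T$ has the following properties.
\begin{enumerate}
\item[(a)] $B$ is dense in $T$ and meets $\ep+uS$.
\item[(b)] $JT\cap B=J$ for every right ideal $J$ of $B$, and $TL\cap B=L$ for every left ideal $L$ of $B$.
\item[(c)] If $p\in P$ and $pc\in e_0B$ for some non-zero $c\in B$, then $p\in e_0B$.
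\end{enumerate}
\end{proposition}

\begin{proof}
In this proof ``field'' means a countable skew subfield of $Q$ containing $S_0$. The skew field of fractions of $S_0$ is one, and the union of an increasing sequence of fields is a field. Note that the non-zero elements of $K\cap T$ are regular for any field $K$.

Applying $(\ast)$ countably many times, we find a field $F_0$ which meets $\ep+uS$ and meets $\ep+x^rS$ for every $r$. The closure of $F_0\cap T$ contains $S_0$ and $\ep$, so it is $T$. Thus (a) holds for every field containing $F_0$.

Let $K$ be a field, let $a_1,\dots,a_m\in K\cap T$ be non-zero, and let $c\in K$ be of the form $\sum a_iw_i$ with $w_i\in T$. We claim that $c\in\sum a_i(K'\cap T)$ for some field $K'\supset K$. If $m=1$, then $w_1=a_1^{-1}c$ already lies in $K$. If $m>1$, we clear denominators in $a_1^{-1}a_m\in Q$ to find a non-zero $s\in S$ with $a_ms\in a_1T$. By $(\ast)$ some larger field contains an element $\xi\in w_m+sS$. Then $c-a_m\xi\in\sum_{i<m}a_iT$, and the claim follows by induction. The claim with left and right exchanged is proved in the same way, using the sets $w_m+Ss$.

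Next let $b,c\in K\cap T$ with $c\neq0$. By Lemma~\ref{lem P}(2) only countably many $p\in P$ satisfy $pc=e_0b$. Write such a $p$ as $e_0a$ with $a\in S$, and choose a field $K'\supset K$ meeting $a+uS$. Since $e_0u=0$, we get $p\in e_0(K'\cap T)$.

A field $K$ gives rise to countably many problems of these two kinds, and a problem solved in one field remains solved in all larger ones. We can therefore choose fields $F_0\subset F_1\subset\cdots$ such that $F_{n+1}$ solves all the problems arising from $F_n$. Their union $F$ has the required properties.
\end{proof}

We fix such a field $F$ and put
\[
B=F\cap T,\qquad \n=B\cap\N,\qquad I=\{b\in B\mid e_0b=0\},\qquad M=e_0B\cong B/I.
\]

\begin{proposition}\label{prop B}
The ring $B$ is a Noetherian local domain with maximal ideal $\n$ and residue field $k$. Its $\n$-adic completion is $T$. On both sides, $\Kdim B\leq2$, the one-sided ideals of $B$ are closed, $\n$ has the Artin--Rees property, and $T$ is faithfully flat over $B$.
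\end{proposition}

\begin{proof}
The ring $B$ is a domain since it lies in $F$. An element of $B\setminus\n$ is invertible in both $F$ and $T$, so $B$ is local, and $B/\n=k$. By (b), the poset of right ideals of $B$ embeds in that of $T$. Lemma~\ref{lem T} shows that $B$ is right Noetherian of Krull dimension at most $2$.

The right ideal $\n^rT$ is closed, and by (a) it is dense in $\N^r$. So $\n^rT=\N^r$, and (b) gives $\n^r=B\cap\N^r$. Thus $T$ is the completion of $B$, and a right ideal $J=JT\cap B$ is closed. For large $r$ we have
\[
J\cap\n^r\subset JT\cap\N^r\subset J\N=J\n T,
\]
whence $J\cap\n^r\subset J\n$ by (b). By the Artin--Rees property completion is exact on finitely generated modules, where it therefore agrees with $-\otimes_BT$. So $T$ is flat, and it is faithfully flat by Nakayama's lemma. The other side is symmetric.
\end{proof}

\begin{proposition}\label{prop M}
\begin{enumerate}
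\item $IT=uT+\ep T$, so that $M\otimes_BT\cong P$.
\item Every non-zero submodule of $M$ has finite codimension, and $\Hom_B(M,M)=k$.
\item The ideal $BI$ contains a power of $\n$.
\item Multiplication by a non-zero $c\in B$ has finite dimensional kernel and cokernel on $M$.
\item $P/M$ is a vector space over the skew field of fractions of $B$. In particular it is a flat and injective $B$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The right ideal $I$ contains $u$ and, by (a), an element of $\ep+uS$. Now use Lemma~\ref{lem P}(1).

(2) If $J\supsetneq I$ is a right ideal, then $e_0JT=P_r$ for some $r$. By (1) we get $JT\supset\N^r$, so $J\supset\n^r$. An endomorphism of $M$ sends $e_0$ to an element killed by $u$, so it is a scalar by Lemma~\ref{lem P}(3).

(3) We have $xu\in BI$ and $e_0xu=(q-1)e_2\neq0$. So $BI\supsetneq I$, and the proof of (2) applies.

(4) and (5) Multiplication by $c$ is injective on $P/M$ by (c). It is surjective because $M$ is dense in $P$ and $Pc$ contains some $P_r$. This proves (5). It also shows that $c$ has the same kernel and cokernel on $M$ as on $P$, so (4) follows from Lemma~\ref{lem P}(2).
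\end{proof}

\subsection{The punctured spectrum of $B$}
The ring $B$ itself satisfies the vanishing theorem. However, $I$ has infinite projective dimension in $\U(B)$.

\begin{lemma}\label{lem cdB}
$\Ext^i_{\U(B)}(B,-)=0$ for $i\geq2$, and the same holds for left modules.
\end{lemma}

\begin{proof}
In $T$ we have $\N^{2r}\subset x^rT+y^rT\subset\N^r$ and $x^rT\cap y^rT=x^ry^rT$. By (b), the right ideals $x^rB+y^rB$ are cofinal with the powers of $\n$, and they have free resolutions
\[
0\to x^ry^rB\to x^rB\oplus y^rB\to x^rB+y^rB\to0.
\]
Now apply Lemma~\ref{lem ext}. The argument is left-right symmetric.
\end{proof}

\begin{proposition}\label{prop ExtI}
$\Ext^i_{\U(B)}(I,I)\neq0$ for every $i\geq2$.
\end{proposition}

\begin{proof}
Write $\U=\U(B)$ and $M_r=M\n^r$. By flatness $M_r\otimes_BT\cong P_r$, compatibly with the inclusions. We compute two groups by means of Lemma~\ref{lem ext}.

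First we show that $\Ext^i_\U(M,B)=0$ for $i\geq2$. The ring $T$ is flat over $B$ on both sides, is free over $S$, and satisfies $T\cong\Hom_S(T,S)$. Hence
\[
T\otimes_B\Ext^i_B(M_r,B)\cong\Ext^i_T(P_r,T)\cong\Ext^i_S(P_r,S).
\]
The last group is zero for $i\geq2$ by Lemma~\ref{lem P}(1), and faithful flatness gives the claim.

Next we show that $\Ext^i_\U(M,M)\neq0$ for all $i\geq0$. Since $I\neq0$ and $B$ is an Ore domain, each element of $M_r$ is killed by a non-zero element of $B$. So $\Ext^*_B(M_r,P/M)=0$ by Proposition~\ref{prop M}(5), and
\[
\Ext^i_B(M_r,M)\cong\Ext^i_B(M_r,P)\cong\Ext^i_T(P_r,P).
\]
A free resolution of $P_r$ over $T$ is obtained by tensoring over $k$ a free resolution over $S$ with the periodic resolution of $k$ over $k[\ep]/(\ep^2)$. Since $\ep$ kills $P$, this gives
\[
\Ext^i_T(P_r,P)\cong\bigoplus_{j=0}^i\Ext^j_S(P_r,P),
\]
naturally in the $S$-module $P_r$. The inclusions $P_r\to P$ form a compatible family of non-zero elements in the summands with $j=0$. The colimit over $r$ is therefore non-zero.

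The sequence $0\to I\to B\to M\to0$ now yields, for $i\geq2$, maps
\[
\Ext^i_\U(M,M)\longrightarrow\Ext^{i+1}_\U(M,I)\longleftarrow\Ext^i_\U(I,I).
\]
The first is injective because $\Ext^i_\U(M,B)=0$. The second is surjective because $\Ext^{i+1}_\U(B,I)=0$ by Lemma~\ref{lem cdB}.
\end{proof}

\section{Example: a local domain without Grothendieck vanishing}
\label{sec main}
In this section we study the subring
\[
A=k+I\subset B.
\]
Since $IB=I$, the set $\m=I$ is a two-sided ideal of $A$, and $A/\m=k$. For $a\in I$ the element $1-a$ is invertible in $B$, and $(1-a)^{-1}=1+a(1-a)^{-1}$ lies in $A$. Hence $A$ is a local domain with maximal ideal $\m$.

\subsection{Chain conditions}
The next proof follows the idealizer arguments of Stafford \cite{St} and Rogalski \cite{Rog}. The left-hand side is where it matters that $B$, unlike $T$, is a domain.

\begin{proposition}\label{prop noeth}
The ring $A$ is left and right Noetherian.
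\end{proposition}

\begin{proof}
Let $J$ be a right ideal of $A$. Then $JI\subset J\subset JB$, and the outer terms are right ideals of $B$. As $B$ is Noetherian, there are $a_1,\dots,a_n\in J$ with $JB=\sum a_iB$ and $JI=\sum a_iI$. Thus $JB/JI$ is a quotient of $M^n$. By Proposition~\ref{prop M}(2) it has a finite filtration whose factors are finite dimensional or isomorphic to $M$, and so $\Hom_B(M,JB/JI)$ is finite dimensional. This space consists of the elements of $JB/JI$ killed by $I$, hence contains $J/JI$. Since $JI\subset\sum a_iA$, the right ideal $J$ is finitely generated.

Now let $J\subset I$ be a non-zero left ideal of $A$. Put $L=BJ$ and choose $a_1,\dots,a_n\in J$ with $L=\sum Ba_i$. Then
\[
IJ=IL=\sum Ia_i\subset\sum Aa_i\subset J\subset I\cap L.
\]
It suffices to show that $(I\cap L)/IL$, which is the kernel of the map $M\otimes_BL\to M$, is finite dimensional. Pick a non-zero $c\in L$ and consider the exact sequence
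\[
M\cong M\otimes_BBc\longrightarrow M\otimes_BL\longrightarrow M\otimes_B(L/Bc)\longrightarrow0.
\]
The composite $M\to M\otimes_BL\to M$ is multiplication by $c$, which has finite dimensional kernel by Proposition~\ref{prop M}(4). By the Ore condition $L/Bc$ is a quotient of a finite sum $\bigoplus B/Bc_j$ with all $c_j\neq0$. So $M\otimes_B(L/Bc)$ is a quotient of $\bigoplus M/Mc_j$, which is finite dimensional by the same proposition. These two facts give the claim.
\end{proof}

\begin{proposition}\label{prop Kdim}
The ring $A$ has left and right Krull dimension $2$.
\end{proposition}

\begin{proof}
For right ideals of $A$ put $f(J)=JI$, and for left ideals put $f(J)=BJ$. We claim that if $J\subset J'$ and the $B$-module $f(J')/f(J)$ is Artinian, hence finite dimensional, then $J'/J$ is finite dimensional. On the right this holds because $J'/J'I$ is finite dimensional. On the left $J'/IJ'$ is finite dimensional, and so is $IJ'/IJ$, being a quotient of $I\otimes_B(BJ'/BJ)$.

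Applying $f$ to descending chains, we deduce by induction on $d\geq0$ that $\Kdim f(J')/f(J)\leq d$ implies $\Kdim J'/J\leq d$. Thus $\Kdim A\leq\Kdim B\leq2$ on each side.

For the converse, consider the homomorphism $A\to T/(x,\ep)=k[[y]]$. It kills $ux\neq0$. Its image is a domain containing the non-unit $y$, so it is not Artinian on either side. A proper quotient of a Noetherian domain has strictly smaller Krull dimension, whence $\Kdim A\geq2$.
\end{proof}

\begin{proposition}\label{prop AR}
The ideal $\m$ has the Artin--Rees property on both sides.
\end{proposition}

\begin{proof}
Let $J$ be a right ideal of $A$. The right ideal $JI$ of $B$ is closed, so the subspaces $J\cap(JI+\n^r)$ decrease to $JI$. As $J/JI$ is finite dimensional, they equal $JI$ for large $r$. Hence $J\cap\m^r\subset J\cap\n^r\subset J\m$.

Let $J\subset I$ be a left ideal, and write $L=BJ=\sum Ba_i$ as before. The same argument applies once we know that an element $l\in J$ in the closure of $IL$ belongs to $IL$. The subspace $\sum(IT)a_i$ is closed in $T$, because it is the image of a continuous linear map between linearly compact vector spaces. So $l=\sum w_ia_i$ with $w_i\in IT$. By flatness $1\otimes l=\sum w_i\otimes a_i$ in $T\otimes_BL$, and therefore $e_0\otimes l=0$ in $P\otimes_BL$. Since $P/M$ is flat, the map $L/IL=M\otimes_BL\to P\otimes_BL$ is injective. Thus $l\in IL$.
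\end{proof}

\subsection{Local cohomology}
As for graded idealizers \cite{SZ,Rog}, the rings $A$ and $B$ have the same punctured spectrum. What changes is the object represented by the ring.

\begin{lemma}\label{lem equiv}
Restriction of scalars induces an equivalence $\U(B)\simeq\U(A)$, under which $I$ corresponds to $A$. It also induces an equivalence for left modules, under which $B$ corresponds to $A$.
\end{lemma}

\begin{proof}
We first check that a $B$-module $N$ is $\n$-torsion if and only if it is $\m$-torsion. One direction holds because $\m\subset\n$. For the other, recall that $BI$ contains a power of $\n$. If $N$ is an $\m$-torsion right module, the equality $I^{r+1}=I(BI)^r$ shows that $NI$ is $\n$-torsion, and $N/NI$ is killed by $BI$. For left modules we use $(BI)^r=BI^r$.

Call a map \emph{almost invertible} if its kernel and cokernel are torsion. We have shown that restriction preserves and reflects such maps. For a right $A$-module $N$, the multiplication $N\otimes_AI\to N$ has kernel $\Tor_1^A(N,k)$ and cokernel $N\otimes_Ak$. Both are killed by $\m$, so the map is almost invertible; it is $B$-linear when $N$ is a $B$-module. It follows that $-\otimes_AI$ preserves almost invertible maps and induces a functor $\U(A)\to\U(B)$ inverse to restriction. Finally, the inclusion $I\subset A$ is almost invertible.

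For a left $A$-module $N$, the map $N\to B\otimes_AN$ is almost invertible, since $\m$ kills the bimodule $B/A$ on the left and hence kills $\Tor^A_*(B/A,N)$. When $N$ is a $B$-module, this map is a section of the $B$-linear map $B\otimes_AN\to N$, which is thus almost invertible too. So $B\otimes_A-$ induces an inverse to restriction, and it sends $A$ to $B$.
\end{proof}

\begin{theorem}\label{thm main}
Let $k$ be a countable field of characteristic zero. There is a local $k$-algebra $(A,\m)$ with $A/\m=k$ such that:
\begin{enumerate}
\item $A$ is a left and right Noetherian domain of left and right Krull dimension~$2$;
\item $\m$ has the Artin--Rees property on both sides;
\item the right module $A$ has $H^i_\m(A)\neq 0$ for every $i\geq 3$;
\item every left module $N$ has $H^i_\m(N)=0$ for every $i\geq 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A=k+I$. Parts (1) and (2) are Propositions~\ref{prop noeth}, \ref{prop Kdim} and~\ref{prop AR}. For $i\geq3$, Lemmas~\ref{lem ext} and~\ref{lem equiv} give
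\[
H^i_\m(A)\cong\Ext^{i-1}_{\U(A)}(A,A)\cong\Ext^{i-1}_{\U(B)}(I,I),
\]
which is non-zero by Proposition~\ref{prop ExtI}. For a left module $N$ the same lemmas identify $H^i_\m(N)$ with $\Ext^{i-1}(B,B\otimes_AN)$, computed in the left-hand punctured spectrum of $B$. This is zero by Lemma~\ref{lem cdB}.
\end{proof}

\section{Example: towers in finite Krull dimension}
\label{sec towers}
In this section we turn unbounded local cohomology into a failure of the truncation method. The high homology of a relative resolution is torsion, so a single resolution does no harm. The method fails when a product of such torsion modules is no longer torsion. In \cite[\S8]{CNPS} this is achieved with infinitely many maximal ideals. We use one central variable instead. Our test complex has the same shape as those of \cite{CNPS} and \cite{Ne}.

\begin{proposition}\label{prop variable}
Let $\fa$ be an ideal of a Noetherian ring $C$. Suppose that some module $N$ has an $\I_\fa$-resolution $W$ with $H_{-j}(W)\neq0$ for infinitely many $j$. Put $R=C[[t]]$ and $\fA=\fa+tR$. Then:
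\begin{enumerate}
\item towers do not form a model approximation relative to $\I_\fA$;
\item the derived category of $\U(R,\fA)$ is not left complete;
\item for each $j\geq1$ with $H_{-j}(W)\neq0$, the $j$-th derived functor of countable products in $\U(R,\fA)$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $C$-module $V$, let $V^\flat=\bigoplus_{j\geq0}Vt^{-j}$ be the $R$-module of inverse polynomials \cite{No}, in which $t$ kills $Vt^0$. The functor $V\mapsto V^\flat$ is exact and sends $\fa$-torsion modules to $\fA$-torsion modules. We have $V^\flat\cong\Gamma_{tR}\Hom_C(R,V)$, and $tR$ has the Artin--Rees property. So $V^\flat$ is injective when $V$ is, and the functor sends $\I_\fa$ to $\I_\fA$. Consequently $N^\flat\to W^\flat$ is an $\I_\fA$-resolution.

Let $X=\bigoplus_{j\geq0}\Sigma^jN^\flat$, with zero differential. The complexes $Y_n=\bigoplus_{j=0}^n\Sigma^jW^\flat$, with the projections as structure maps, form a fibrant tower. The maps $\tau_nX=\bigoplus_{j=0}^n\Sigma^jN^\flat\to Y_n$ are compatible $\I_\fA$-weak equivalences. On $H_0$ the map $X\to\lim Y_n$ induces
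\[
N^\flat\longrightarrow\prod_{j\geq0}H_{-j}(W)^\flat,
\]
with image in the factor $j=0$. Its cokernel therefore surjects onto $\prod_{j\geq1}H_{-j}(W)^\flat$. Choose $h_j\in H_{-j}(W)$, non-zero for infinitely many $j$. No power of $t$ kills $(h_jt^{-j})_{j\geq1}$, so the cokernel is not $\fA$-torsion. This proves (1). It also proves (2), since $\lim Y_n$ is the homotopy limit of the truncations of $X$ in the derived category of $\U(R,\fA)$.

For (3), the $j$-th derived product of countably many copies of $N^\flat$ is the image in $\U(R,\fA)$ of $\prod_{n\geq0}H_{-j}(W)^\flat$. If $h\in H_{-j}(W)$ is non-zero, no power of $t$ kills $(ht^{-n})_{n\geq0}$.
\end{proof}

\begin{theorem}\label{thm towers}
Let $A$ be the ring of Theorem~\ref{thm main}. The ring $R=A[[t]]$ is a left and right Noetherian local domain of Krull dimension $3$ whose maximal ideal has the Artin--Rees property. Let $\I$ be the class of injective right $R$-modules with zero socle. Then towers do not form a model approximation relative to $\I$. The punctured spectrum of $R$ satisfies {\rm AB4*}-$n$ for no $n$, and its derived category is not left complete.
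\end{theorem}

\begin{proof}
The ring $R$ is a local domain with maximal ideal $\M=\m+tR$. It is $t$-adically complete with graded ring $A[t]$, so it is Noetherian and $\Kdim R\leq\Kdim A[t]=3$ on each side \cite[\S6.5]{MR}. Equality holds since $A$ is a proper quotient of $R$.

Let $V$ be a finitely generated $R$-module with an essential $\M$-torsion submodule, and let $V_j$ be the kernel of $t^j$ on $V$. The Artin--Rees property of $tR$ gives $V=V_j$ for large $j$, and that of $\m$ shows that the $A$-module $V_1$ is torsion. Each $V_{j+1}/V_j$ embeds in $V_1$, so $V$ is $\M$-torsion. This proves the Artin--Rees property of $\M$, on either side.

We have $\I=\I_\M$. By Theorem~\ref{thm main} and \eqref{eq homology}, the module $A$ has an $\I_\m$-resolution $W$ with $H_{-j}(W)\neq0$ for all $j\geq2$. Proposition~\ref{prop variable} gives the remaining assertions.
\end{proof}

\section{Further examples}
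In this section we look at rings of Krull dimension one. The local ones satisfy the vanishing theorem, whereas towers can fail over those which are not local.

\subsection{Local rings of dimension one}

\begin{proposition}\label{prop dimone}
Let $(C,\fa)$ be a Noetherian local ring of left and right Krull dimension at most $1$. Then $H^i_\fa=0$ for $i\geq2$.
\end{proposition}

\begin{proof}
If $\fa$ is a minimal prime, it is nilpotent and the assertion is clear. Otherwise Goldie's theorem provides $c\in\fa$ which is a non-zero-divisor modulo every minimal prime. Every prime other than $\fa$ is minimal.

We use two facts from \cite[Chapter~8]{GW}. The ring $C$ has a finite filtration by ideals in which each factor $V$ is a torsion-free left module over some prime quotient $C/\mathfrak p$. Moreover, by Lenagan's theorem, such a factor has finite length on the right if it has finite length on the left. So if $\mathfrak p=\fa$, the right module $V$ has finite length. If $\mathfrak p$ is minimal, left multiplication by $c$ is an injective endomorphism of the right module $V$, whose Krull dimension is at most $1$. In both cases $V/cV$ has finite length. Hence so does $C/cC$, and the right ideals $c^rC$ are cofinal with the powers of $\fa$.

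For large $r$ the right annihilators of $c^r$ and $c^{2r}$ agree. The inclusion $c^{2r}C\subset c^rC$ then factors through the free module $C$, by means of $c^{2r}a\mapsto c^ra$. Therefore $H^i_\fa(N)=\colim_r\Ext^{i-1}_C(c^rC,N)=0$ for $i\geq2$.
\end{proof}

\subsection{A ring with two simple modules}

\begin{example}\label{ex nonlocal}
Let $C$ be the path algebra of the quiver $1\rightleftarrows2$ modulo the cycle of length two at the vertex $2$. It has dimension five and two simple modules $L_1,L_2$. Let $\fa$ be the annihilator of $L_2$. The injective hull $V$ of $L_1$ is uniserial with factors $L_1,L_2,L_1$, and it belongs to $\I_\fa$. The complex $V\to V\to V\to\cdots$, in which each map sends the top onto the socle, is an $\I_\fa$-resolution of $L_1$ with homology $L_2$ in every negative degree. By Proposition~\ref{prop variable}, towers fail to form a model approximation for a class of injectives over $C[[t]]$. This ring has Krull dimension one and is finite over its centre. In contrast with Theorem~\ref{thm towers}, the ideal $\fa$ does not have the Artin--Rees property, since the injective hull of $L_2$ has $L_1$ as a quotient.
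\end{example}

\appendix
\section{Skew subfields of the dual numbers}
\label{app fields}
This appendix proves statement $(\ast)$ of Section~\ref{sec dense}, with the notation of Section~\ref{sec plane}. The first lemma rests on an argument of Martindale \cite{Ma}. The second adapts to the ring $Q$ the proof of the specialization lemma in the theory of rational identities \cite{Am}, \cite[Chapter~6]{Co}. We give complete proofs, since $Q$ is not a skew field.

A \emph{polynomial} over a subring $K\subset Q$ is a finite sum of expressions $a_0za_1\cdots za_d$ with $a_i\in K$. It is \emph{homogeneous} if all its terms have the same degree $d$. We often use the fact that a square matrix over $Q$ is invertible if and only if its reduction modulo $\ep$ is.

\begin{lemma}\label{lem identity}
A homogeneous polynomial over $Q$ which vanishes on $S_0$ vanishes on $Q$.
\end{lemma}

\begin{proof}
The skew field $E$ embeds in the skew field of iterated Laurent series in $x$ and $y$ with $xy=qyx$. Conjugation by $x$ and by $y$ multiplies $y^jx^i$ by $q^j$ and by $q^{-i}$ respectively. So the centralizer of $S_0$ in $E$ is $k$.

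Suppose that $\sum_{i=1}^na_izb_i$, with $a_i,b_i\in E$, vanishes on $S_0$. We claim that $\sum a_i\otimes b_i=0$ in $E\otimes_kE$. If not, take a counterexample with $n$ minimal. The $b_i$ are then linearly independent over $k$, and we may assume $a_1=1$. For $s\in S_0$ the polynomial $\sum_{i\geq2}(sa_i-a_is)zb_i$ vanishes on $S_0$ and is shorter, so $sa_i=a_is$ for all $i$. Thus all $a_i$ lie in $k$, and putting $z=1$ contradicts the independence of the $b_i$.

A polynomial of degree one over $Q$ has the form $f_0+\ep f_1$ with $f_0,f_1$ over $E$, and if it vanishes on $S_0$ then so do $f_0$ and $f_1$. This proves the lemma in degree one. Treating one variable at a time, we deduce it for multilinear polynomials in several variables. Finally, let $f$ be homogeneous of degree $d\geq1$ and vanish on $S_0$. Its polarization
\[
f^\sharp(z_1,\dots,z_d)=\sum_{U\subset\{1,\dots,d\}}(-1)^{d-|U|}f\Big(\sum_{i\in U}z_i\Big)
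\]
is multilinear and vanishes on $S_0$, hence on $Q$. Since $f^\sharp(z,\dots,z)=d!\,f(z)$ and the characteristic is zero, $f$ vanishes on $Q$.
\end{proof}

For a block matrix $\Phi=\left(\begin{smallmatrix}\Phi_1&\Phi_2\\ \Phi_3&\Phi_4\end{smallmatrix}\right)$ with $\Phi_1$ invertible, the \emph{Schur complement} is $\Phi_4-\Phi_3\Phi_1^{-1}\Phi_2$. Invertible row and column operations transform $\Phi$ into the block sum of an identity matrix and this complement.

\begin{lemma}\label{lem rank}
Let $K\subset Q$ be a skew subfield containing $S_0$, and let $\Phi$ be an $n\times n$ matrix of polynomials over $K$. Let $\rho$ be the largest rank over $K$ of $\Phi(z)$ for $z\in S_0$, attained at $z_0$. Permute rows and columns so that the upper left $\rho\times\rho$ block $\Phi_1$ is invertible at $z_0$. Let $\xi\in Q$.
\begin{enumerate}
\item If $\Phi_1(\xi)$ is invertible, the Schur complement of $\Phi(\xi)$ is zero.
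\item If $\Phi(\xi)$ is invertible, then $\rho=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a central indeterminate. For $z\in Q$ the matrix $\Phi_1(z_0+\lambda z)$ is invertible over $Q[[\lambda]]$. Expanding its inverse as a geometric series, we write the Schur complement of $\Phi(z_0+\lambda z)$ as $\sum_df_d(z)\lambda^d$, where $f_d$ is a matrix of homogeneous polynomials of degree $d$.

We claim that this series vanishes for $z\in S_0$. Otherwise $\Phi(z_0+\lambda z)$ has a square submatrix $\Psi$ of size $\rho+1$ which is invertible over $K((\lambda))$, hence over the skew field of fractions $K(\lambda)$ of $K[\lambda]$. Clearing denominators gives $\Psi\Psi'=g\cdot\mathrm{Id}$, with $\Psi'$ a matrix over $K[\lambda]$ and $0\neq g\in K[\lambda]$. As $k$ is infinite and central, $g(\mu)\neq0$ for some $\mu\in k$. Then $\Phi(z_0+\mu z)$ has rank greater than $\rho$, a contradiction.

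By Lemma~\ref{lem identity}, all the $f_d$ vanish on $Q$. So the Schur complement of
\[
\Theta=\Phi\big(z_0+\lambda(\xi-z_0)\big)
\]
is zero over $E((\lambda))[\ep]$. The block $\Theta_1$ is already invertible over the subring $E(\lambda)[\ep]$, and the complement is zero there. This subring also embeds in $E((\lambda-1))[\ep]$, so the same holds over the latter ring, which contains $Q[[\lambda-1]]$. The value of $\Theta$ at $\lambda=1$ is $\Phi(\xi)$.

If $\Phi_1(\xi)$ is invertible, then $\Theta_1$ is invertible over $Q[[\lambda-1]]$, and setting $\lambda=1$ gives (1). If $\Phi(\xi)$ is invertible, then so is $\Theta$. Its Schur complement is then both invertible and zero, so it has size zero. This is (2).
\end{proof}

\begin{proposition}\label{prop adjoin}
Let $F\subset Q$ be a countable skew subfield containing $S_0$, let $a\in T$, and let $s,s'\in T$ be regular. Then $F$ is contained in a countable skew subfield of $Q$ which meets $a+sSs'$.
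\end{proposition}

\begin{proof}
Let $\mathcal S$ be the countable set of square matrices of polynomials over $F$ which are invertible at some point of $Q$. For $\Phi\in\mathcal S$ put
\[
O_\Phi=\{w\in S\mid\Phi(a+sws')\text{ is invertible}\}.
\]
The order of a power series extends to a valuation on $E$, for which the invertible matrices form an open set. So $O_\Phi$ is open in $S$. It is also dense. Indeed, given $w\in S$ and $r\geq0$, the matrix
\[
\bar\Phi\big(\bar a+\bar s(w+x^rz)\bar s'\big)
\]
of polynomials over $E$ is invertible at some $z\in E$, because the substitution is a bijection of $E$. By Lemma~\ref{lem rank}(2) with $K=E$, it is invertible at some $z\in S_0$, and then $w+x^rz\in O_\Phi$.

By Baire's theorem in the complete metric space $S$, there is a $\xi\in a+sSs'$ at which all the matrices in $\mathcal S$ are invertible. Let $F'$ be the set of values at $\xi$ of the expressions $\beta\Phi^{-1}\gamma$, where $\Phi\in\mathcal S$, and $\beta$ is a row and $\gamma$ a column of polynomials over $F$. This set is countable and contains $F$ and $\xi$. Block diagonal matrices show that it is closed under sums, and the formula
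\[
\beta\Phi^{-1}\gamma\cdot\beta'\Phi'^{-1}\gamma'
=\begin{pmatrix}\beta&0\end{pmatrix}
\begin{pmatrix}\Phi&-\gamma\beta'\\0&\Phi'\end{pmatrix}^{-1}
\begin{pmatrix}0\\ \gamma'\end{pmatrix}
\]
shows that it is closed under products.

It remains to see that the ring $F'$ is a skew field. Let $\eta$ be the value at $\xi$ of $\beta\Phi^{-1}\gamma$, and put $\Psi=\left(\begin{smallmatrix}\Phi&\gamma\\ \beta&0\end{smallmatrix}\right)$. The Schur complement of $\Psi(\xi)$ with respect to $\Phi(\xi)$ is $-\eta$, so the cokernel of $\Psi(\xi)$ is $Q/\eta Q$. Now apply Lemma~\ref{lem rank} to $\Psi$ with $K=F$. The block $\Psi_1$ chosen there belongs to $\mathcal S$, so it is invertible at $\xi$, and the corresponding Schur complement of $\Psi(\xi)$ is zero. Hence $Q/\eta Q$ is a free $Q$-module. This rules out the non-zero multiples of $\ep$, so $\eta$ is zero or a unit of $Q$. In the second case $\Psi(\xi)$ is invertible, so $\Psi\in\mathcal S$. The lower right entry of $\Psi(\xi)^{-1}$ is $-\eta^{-1}$, and therefore $\eta^{-1}\in F'$.
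\end{proof}

\end{document}
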